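# Removable sets and point interactions for arbitrary sub-Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adami, Boscain, Franceschi and Prandi proved that a sub-Laplacian on a complete 3-manifold remains essentially self-adjoint when a contact point is removed. We solve this problem for every closed subset of every sub-Riemannian manifold, with no equiregularity assumption, and we compute the deficiency indices. For smooth submanifolds, with characteristic points allowed, the answer is a pointwise condition on Lie brackets. A point is removable exactly when its homogeneous dimension is at least 4. This proves one conjecture of those authors and disproves another. The removability theorems hold for all powers of the sub-Laplacian and in every $L^p$, $1<p<\infty$.

## 1. Introduction

Let $M$ be a connected smooth $n$-manifold without boundary, with a smooth positive density $\omega$. Let $X_1,\dots,X_m$ be smooth vector fields satisfying Hörmander's condition, and put
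$$L=-\Delta_\omega=\sum_i X_i^*X_i .$$
Write $d$ for the sub-Riemannian distance, $B(x,r)$ for its open balls, and $V(x,r)=\omega(B(x,r))$. For a word $I=(i_1,\dots,i_l)$ put $X_I=X_{i_1}\cdots X_{i_l}$ and $|I|=l$.

Let $D^i_x\subset T_xM$ be spanned by the brackets of the $X_j$ of length at most $i$, with $D^0_x=0$. The structure is *equiregular* if every $\dim D^i_x$ is independent of $x$. We do not assume this.

The *weights* $1=w_1(x)\le\dots\le w_n(x)$ are the list in which $i$ occurs $\dim D^i_x-\dim D^{i-1}_x$ times. The *homogeneous dimension* at $x$ is
$$Q(x)=\sum_j w_j(x)=\sum_{i\ge0}\operatorname{codim}D^i_x .$$
For a smooth embedded submanifold $N$ and $x\in N$, the *homogeneous codimension* is
$$\kappa_N(x)=\sum_{i\ge 0}\operatorname{codim}\,(T_xN+D^i_x).$$
Both functions are upper semicontinuous.

### Previous results

Suppose $(M,d)$ is complete. Then $L$ is essentially self-adjoint on $C_c^\infty(M)$ [S]. The question is whether this persists on $C_c^\infty(M\setminus\Sigma)$ for a closed set $\Sigma$.

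* In Riemannian geometry the threshold is codimension 4. See [CdV] for points, [Ma] for submanifolds and [HMS] for closed sets.
* Adami, Boscain, Franceschi and Prandi [ABFP, Theorems 1.6 and 5.1] proved that a contact point of a 3-manifold can be removed. They conjectured the same for non-contact points of genuinely sub-Riemannian 3-manifolds and for higher dimensions. They also conjectured that a non-Riemannian point of a surface can never be removed.
* The most general results I know are due to Hinz, Masamune and Suzuki [HMS, §11]. On a complete sub-Riemannian manifold they show that removability is equivalent to the vanishing of a variational capacity, that is, to the existence of cutoff functions with small graph norm. For Carnot groups they also treat $L^p$-uniqueness and obtain Hausdorff measure conditions, recovering the Heisenberg case of [ABFP]. Their passage from the variational capacity to geometry uses a logarithmic gradient estimate for the heat semigroup.

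### New results

Fix an integer $k\ge1$ and $1<p<\infty$. Put $s=2k$ and $p'=p/(p-1)$. Let $W\subset L^p(M,\omega)$ be the completion of $C_c^\infty(M)$ in the norm
$$\|u\|_W=\|u\|_p+\|L^ku\|_p .$$
For closed $\Sigma\subset M$, let $W_\Sigma$ be the closure of $C_c^\infty(M\setminus\Sigma)$ in $W$, and set
$$\operatorname{def}\Sigma=\dim (W/W_\Sigma)\in\{0,1,\dots,\infty\}.$$
Call $\Sigma$ *removable* if $\operatorname{def}\Sigma=0$. This means that $L^k$ has the same closure on $C_c^\infty(M\setminus\Sigma)$ as on $C_c^\infty(M)$. Completeness of $M$ is not required.

For a compactly supported finite positive measure $\mu$, define the Wolff-type energy
$$\mathcal E(\mu)=\int_M\int_0^1\left(\frac{r^{sp}\,\mu(B(x,r))}{V(x,r)}\right)^{p'-1}\frac{dr}{r}\,d\mu(x).$$
Call a Borel set *polar* if it is null for every $\mu$ of finite energy. Restricting a measure decreases its energy. Hence a set is non-polar exactly when it contains the support of a nonzero measure of finite energy. Countable unions of polar sets are polar. Finally, put
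$$\nu(q)=\#\Big\{\alpha\in\mathbb N_0^n:\ \sum_j w_j(q)\alpha_j<s-\frac{Q(q)}p\Big\}.$$

**Theorem 1.** *A closed set $\Sigma\subset M$ is removable if and only if it is polar. More precisely,*
$$\operatorname{def}\Sigma=\begin{cases}\sum_{q\in\Sigma}\nu(q)&\text{if }\Sigma\cap\{Q\ge sp\}\text{ is polar},\\ \infty&\text{otherwise.}\end{cases}$$

**Theorem 2.** *A smooth embedded submanifold $N$ is polar if and only if $\kappa_N(x)\ge sp$ for every $x\in N$. Consequently, a closed set that is a countable union of such submanifolds $N_i$ is removable if and only if $\kappa_{N_i}\ge sp$ on every $N_i$.*

Theorem 2 rests on the following estimate, which needs no constant-rank hypothesis.

**Theorem 3.** *Let $K$ be a compact subset of a smooth embedded submanifold $N$, and suppose $\kappa_N\ge\kappa$ on $K$. Then $\omega\{x:d(x,K)<r\}\le Cr^\kappa$ for all small $r>0$.*

For $k=1$ and $p=2$ we obtain the following.

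**Corollary 4.** *Let $M$ be complete, let $\Sigma$ be closed with $\omega(\Sigma)=0$, and let $L_\Sigma$ be $L$ with domain $C_c^\infty(M\setminus\Sigma)$ in $L^2(M,\omega)$.*

**(a) Points.** *$L_{\{q\}}$ is essentially self-adjoint if and only if $Q(q)\ge4$. The exceptional weights are $(1)$, with deficiency indices equal to 2, and $(1,1)$, $(1,1,1)$, $(1,2)$, with deficiency indices equal to 1.*

**(b) Submanifolds.** *Let $\Sigma=N$ be a nonempty smooth submanifold of codimension $c\ge1$. Then $L_N$ is essentially self-adjoint if and only if either $c\ge4$, or $c\in\{2,3\}$ and*
$$T_xN+D_x^{4-c}\ne T_xM\quad\text{for every }x\in N.$$

**(c) Closed sets.** *Let $M$ be equiregular with $Q\ge4$. Then $L_\Sigma$ is essentially self-adjoint if and only if $\Sigma$ has zero capacity for the kernel $d^{4-Q}$ (if $Q>4$) or $\log^+(1/d)$ (if $Q=4$). On a 3-dimensional contact manifold, this holds if and only if $\Sigma$ has zero logarithmic capacity for one, and hence every, Riemannian distance.*

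In (c), zero capacity means that the double integral of the kernel is infinite for every probability measure compactly supported in $\Sigma$.

Part (a) proves the first conjecture of [ABFP], because $Q(q)\ge n$ and the inequality is strict when $D^1_q\neq T_qM$. It also shows that their second conjecture holds at Grushin points, where the weights are $(1,2)$, and fails at every other non-Riemannian point. For example, $\partial_x^2+x^4\partial_y^2$ is essentially self-adjoint on $C_c^\infty(\mathbb R^2\setminus\{0\})$, since the weights at the origin are $(1,3)$.

By (b), for a rank-two distribution on a 3-manifold, a properly embedded curve is removable exactly when it is horizontal and consists of non-contact points. The line $\{x=z=0\}$ for the Martinet fields $\partial_x,\ \partial_y+x^2\partial_z$ is an example. A properly embedded surface in a contact 5-manifold is removable exactly when it is Legendrian. Part (c) gives the sharp form of the theorem of [ABFP] on contact 3-manifolds.

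**Sources of the methods.** The energy, the duality argument and the smooth truncation are modelled on the Euclidean potential theory of Maz'ya, Adams–Polking, Muckenhoupt–Wheeden and Hedberg–Wolff; see [AH, HW]. We truncate sums of powers of bump functions instead of potentials, which avoids any logarithmic gradient estimate. The proof of Theorem 3 uses Yomdin's method of polynomial approximation [Y].

## 2. Quoted tools

We write $\lesssim$ and $\asymp$ for inequalities up to constants, and $|B|=\omega(B)$.

**Compact models.** A neighbourhood of any compact set $K\subset M$ can be regarded as part of a compact sub-Riemannian manifold. If $M$ is not compact, take the double $M'$ of a compact connected smooth domain containing $K$ in its interior. Choose a cutoff $\chi$ supported in that interior, with $\chi=1$ near $K$. Equip $M'$ with the fields $\chi X_i$ and $(1-\chi)Z_j$, where the $Z_j$ span $TM'$, and with a density equal to $\omega$ near $K$. These fields satisfy Hörmander's condition. Near $K$, the operator, the spaces $D^i_x$ and the small balls are unchanged. In particular, finiteness of $\mathcal E(\mu)$ is unchanged for measures on $K$.

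Let $M$ be compact. Choose $\rho$ with $D^\rho_x=T_xM$ for all $x$. List the brackets of length at most $\rho$ as $Y_1,\dots,Y_\beta$, with lengths $\ell_1,\dots,\ell_\beta$. We use the following results.

**(F1) Balls** [NSW]. We have $V(x,2r)\lesssim V(x,r)$ for all $x$ and $r$. For fixed $x$ and $r\le1$ we have $V(x,r)\asymp r^{Q(x)}$, locally uniformly on equiregular open sets. For any Riemannian distance $d_R$ we have $d_R\lesssim d\lesssim d_R^{1/\rho}$. Uniformly in $x$ and small $r$,
$$B(x,r/C)\subset\Big\{\exp\Big(\sum_j t_jr^{\ell_j}Y_j\Big)x:\ t\in[-1,1]^\beta\Big\}\subset B(x,Cr).\tag{1}$$
By doubling, the uncentred maximal operator $\mathcal M$ is bounded on $L^p$ and $L^{p'}$.

**(F2) Bump functions** [NS]. There is $C_0$ such that, for every $x$ and uniformly small $r$, some $\phi\in C_c^\infty(B(x,C_0r))$ satisfies $0\le\phi\le1$, $\phi=1$ on $B(x,r)$, and $|X_I\phi|\le C_Ir^{-|I|}$ for all $I$.

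**(F3) Heat kernel** [H, JS]. The operator $L$ is hypoelliptic. The semigroup $e^{-tL}$ is strongly continuous on $C^\infty(M)$. For $t>0$ it has a smooth kernel $\Gamma_t$, and for $0<t\le1$
$$|X_I^x\Gamma_t(x,y)|\le C_I\,t^{-|I|/2}\,V(x,\sqrt t)^{-1}e^{-c_Id(x,y)^2/t}.$$

**(F4) Privileged coordinates** [B, J]. At every $q$ there are coordinates $z$ centred at $q$, with dilations $\delta_rz=(r^{w_j(q)}z_j)_j$, such that:

* the fields $r\,\delta_r^*X_i$ converge in $C^\infty_{\rm loc}$ as $r\to0$;
* for smooth $f$ and each integer $h\geq 1$, we have $X_If(q)=0$ for all $|I|<h$ if and only if $\partial^\alpha f(0)=0$ whenever $\sum_j w_j(q)\alpha_j<h$.

By (F1), a Dirac mass at $q$ has finite energy exactly when $\int_0^1r^{(sp-Q(q))(p'-1)}\,dr/r<\infty$. Thus
$$\{q\}\text{ is polar}\iff Q(q)\ge sp.\tag{2}$$

## 3. Discretising the energy

In this section $M$ is compact. For $j\ge0$ put $r_j=2^{-j}$. Let $\mathcal B_j$ be the family of balls of radius $r_j$ centred at the points of a maximal $r_j$-separated set. These balls cover $M$. By doubling, their dilates by any fixed factor have overlap bounded independently of $j$. Let $\mathcal B$ be the disjoint union of the $\mathcal B_j$, so each $B\in\mathcal B$ has a specified centre and radius $r_B$. For a finite positive measure $\mu$ put
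$$\theta_B=\frac{r_B^s\,\mu(B)}{|B|},\qquad \theta_B^*=\frac{r_B^s\,\mu(3B)}{|B|}.$$

**Lemma 5.** *The quantities $\mathcal E(\mu)$, $\sum_{\mathcal B}\theta_B^{p'}|B|$ and $\sum_{\mathcal B}(\theta^*_B)^{p'}|B|$ are all finite or all infinite.*

*Proof.* Let $S_j$ and $S_j^*$ be the contributions of $\mathcal B_j$ to the two sums. Each $3B$ is covered by boundedly many balls of $\mathcal B_j$ of comparable volume, and each such ball is used boundedly often. Hence $S_j\le S_j^*\lesssim S_j$.

Write $\mathcal E(\mu)=\int_0^1E(r)\,dr/r$, where $E(r)$ is the integral in $x$, and note that $sp(p'-1)=sp'$. Let $x\in B\in\mathcal B_j$. If $r\in[r_j/2,r_j]$, then $B(x,r)\subset3B$. If $r\in[2r_j,4r_j]$, then $B\subset B(x,r)$. In both cases $V(x,r)\asymp|B|$. So $E(r)\lesssim S_j^*$ in the first range and $S_j\lesssim E(r)$ in the second. Integrate in $r$ and sum over $j$. ∎

**Lemma 6.** *Every family $\mathcal F\subset\mathcal B$ has a pairwise disjoint subfamily $\mathcal G$ with*
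$$\sum_{B\in\mathcal F}r_B^s\,\mu(B)\le C\sum_{B\in\mathcal G}r_B^s\,\mu(3B),$$
*where $C$ is independent of $\mathcal F$ and $\mu$.*

*Proof.* Go through $\mathcal F$ in order of non-increasing radius, and keep a ball if it misses all balls kept earlier. Every $B\in\mathcal F$ then lies in $3B'$ for some kept ball $B'$ with $r_B\le r_{B'}$. By bounded overlap at each scale, the balls assigned to $B'$ contribute at most
$$C\sum_{j:\,r_j\le r_{B'}}r_j^s\,\mu(3B')\lesssim r_{B'}^s\,\mu(3B').\qquad∎$$

## 4. Polar sets have small cutoffs

**Proposition 7.** *Let $K$ be compact and polar, let $U\supset K$ be open, and let $\varepsilon>0$. There is $\psi\in C_c^\infty(U)$ with $\psi=1$ near $K$ and $\sum_{|I|\le s}\|X_I\psi\|_p<\varepsilon$.*

*Proof.* Assume $K\neq\emptyset$. After shrinking $U$ we may work in a compact model. Let $\mathcal B'$ consist of the balls of $\bigcup_{j\ge j_0}\mathcal B_j$ that meet $K$. Take $j_0$ so large that, for all $B\in\mathcal B'$, (F2) applies to $3B$ and $B^*:=3C_0B\subset U$. Let $\phi_B$ be the resulting bump function. It equals 1 on $3B$ and is supported in $B^*$.

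For a finitely supported family $a=(a_B)_{B\in\mathcal B'}$ of nonnegative numbers, define
$$u_a=\sum_B a_B\phi_B^{\,s},\qquad g_a=\sum_B a_Br_B^{-s}\mathbf 1_{B^*}.$$
Put $c_0=\inf\{\|g_a\|_p: u_a\ge1\text{ on }K\}$, which is finite.

*Step 1: $c_0=0$.* Suppose $c_0>0$. In $C(K;\mathbb R)$, the convex set $\{u_a|_K:\|g_a\|_p<c_0\}$ is disjoint from the open convex set $\{f:\min f>1\}$. By Hahn–Banach they are separated by a nonzero measure $\mu$ on $K$. The second set is stable under adding nonnegative functions, so we can take $\mu$ to be a probability measure. Then $\int u_a\,d\mu\le1$ whenever $\|g_a\|_p<c_0$. By homogeneity,
$$\sum_B a_B\,\mu(3B)\le c_0^{-1}\|g_a\|_p\quad\text{for all }a.\tag{3}$$

Let $\mathcal F\subset\mathcal B'$ be finite and put $S=\sum_{\mathcal F}\theta_B^{p'}|B|$. For $l\in\mathbb Z$, apply Lemma 6 to $\{B\in\mathcal F:2^l\le\theta_B<2^{l+1}\}$. Call the resulting subfamily $\mathcal G_l$ and its union $U_l$. Set $a_B=2^{l(p'-1)}r_B^s$ for $B\in\mathcal G_l$, and $a_B=0$ for all other balls. Then
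$$S=\sum_{\mathcal F}\theta_B^{p'-1}r_B^s\,\mu(B)\lesssim\sum_B a_B\,\mu(3B).\tag{4}$$

For $0\le f\in L^{p'}$, doubling gives $\int_{B^*}f\,d\omega\lesssim\int_B\mathcal Mf\,d\omega$. Since each $\mathcal G_l$ is disjoint,
$$\int g_af\,d\omega\lesssim\int\mathcal Mf\cdot\sum_l2^{l(p'-1)}\mathbf 1_{U_l}\,d\omega .$$
At each point, the last sum is at most a constant times its largest term. Duality and the maximal theorem therefore give
$$\|g_a\|_p^p\lesssim\sum_l2^{lp'}|U_l|\le S.\tag{5}$$

By (3)–(5), $S\lesssim c_0^{-1}S^{1/p}$. Thus $S\lesssim c_0^{-p'}$, independently of $\mathcal F$. Only finitely many balls outside $\mathcal B'$ have positive $\mu$-measure, so Lemma 5 gives $\mathcal E(\mu)<\infty$. This contradicts the polarity of $K$.

*Step 2: truncation.* Choose $a$ such that $u=u_a\ge1$ on $K$ and $g=g_a$ has arbitrarily small $L^p$ norm. Since $r_B\le1$, we have $u\le g$. For $1\le i=|I|\le s$, Leibniz's rule gives
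$$|X_I(\phi_B^{\,s})|\lesssim r_B^{-i}\phi_B^{\,s-i}\mathbf 1_{B^*}.$$
By Hölder's inequality for sums,
$$|X_Iu|\lesssim\sum_B(a_B\phi_B^{\,s})^{1-i/s}\,(a_Br_B^{-s}\mathbf 1_{B^*})^{i/s}\le u^{1-i/s}g^{i/s}.\tag{6}$$
Here factors with exponent zero are read as 1.

Fix a smooth $\Theta:\mathbb R\to[0,1]$ with $\Theta=0$ on $(-\infty,\frac14]$ and $\Theta=1$ on $[\frac12,\infty)$. Put $\psi=\Theta(u)$. Then $\psi\in C_c^\infty(U)$, $\psi=1$ near $K$, and $0\le\psi\le4g$.

For $1\le|I|\le s$, the function $X_I\psi$ is a sum of terms
$$\Theta^{(b)}(u)\,(X_{I_1}u)\cdots(X_{I_b}u),\qquad b\ge1,\quad |I_1|+\dots+|I_b|=|I|.$$
These vanish unless $\frac14\le u\le\frac12$. On that set $g\ge\frac14$, so (6) gives $|X_I\psi|\lesssim g^{|I|/s}\lesssim g$. The constants do not depend on $a$, and the proposition follows. ∎

## 5. Continuous functionals

**Proposition 8.** *The following functionals on $C_c^\infty(M)$ are continuous for $\|\cdot\|_W$:*

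1. *$Tu=\int u\,d\mu$, if $\mathcal E(\mu)<\infty$;*
2. *$Tu=X_Iu(q)$, if $|I|<s-Q(q)/p$.*

*Proof.* Work first in a compact model around $\operatorname{supp}T$. For smooth $u$, Taylor's formula for $t\mapsto e^{-tL}u$ at $t=1$ gives
$$u=Ru+HL^ku,\qquad R=\sum_{j<k}\frac{L^je^{-L}}{j!},\qquad H=\int_0^1\frac{t^{k-1}}{(k-1)!}\,e^{-tL}\,dt.\tag{7}$$
The operator $R$ has a smooth kernel. We claim that
$$|T(Hf)|\lesssim\|f\|_p\quad\text{for smooth }f.\tag{8}$$

In case 2, (F3) and doubling give
$$\|X_I^x\Gamma_t(q,\cdot)\|_{p'}\lesssim t^{-|I|/2}V(q,\sqrt t)^{-1/p}.$$
Then (8) follows because $\int_0^1t^{k-1-|I|/2-Q(q)/(2p)}\,dt<\infty$.

In case 1, let $A_r(x)$ be the mean of $|f|$ on $B(x,r)$. For $r_{j+1}<\sqrt t\le r_j$, decompose $M$ into dyadic annuli about $x$. By (F3) and doubling,
$$|e^{-tL}f(x)|\lesssim\sum_{i\ge0}2^{-i}A_{2^ir_j}(x).$$
The integral of $t^{k-1}$ over this range of $t$ is at most $r_j^s$. If $i\le j$, then $2^ir_j=r_{j-i}$ and $r_j^s\le r_{j-i}^s$. If $i>j$, then $A_{2^ir_j}(x)\lesssim\|f\|_p$. Summing over $i$ and $j$ gives
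$$|Hf(x)|\lesssim\|f\|_p+\sum_{j\ge0}r_j^sA_{r_j}(x).$$
Let $f_B$ be the mean of $|f|$ on $2B$. For $x\in B\in\mathcal B_j$ we have $A_{r_j}(x)\lesssim f_B$. Hence
$$\int|Hf|\,d\mu\lesssim\|f\|_p+\sum_{B\in\mathcal B}r_B^s\,\mu(B)f_B.$$

For $l\in\mathbb Z$, apply Lemma 6 to $\{B:2^l\le f_B<2^{l+1}\}$. This yields a family $\mathcal G_l$ of disjoint balls contained in $\{\mathcal Mf\ge2^l\}$. By Hölder's inequality, Lemma 5 and the maximal theorem,
$$\begin{aligned}\sum_B r_B^s\,\mu(B)f_B&\lesssim\sum_l\sum_{B\in\mathcal G_l}2^l\theta_B^*|B|\\&\le\Big(\sum_B(\theta_B^*)^{p'}|B|\Big)^{1/p'}\Big(\sum_l2^{lp}\,\omega\{\mathcal Mf\ge2^l\}\Big)^{1/p}\lesssim\|f\|_p .\end{aligned}$$
This proves (8).

By (8), there is $v\in L^{p'}$ with $T(Hf)=\int vf\,d\omega$. By (7), $T=L^kv+\eta$ as distributions, with $\eta$ smooth. Hypoellipticity shows that $v$ is smooth off $\operatorname{supp}T$.

Choose a cutoff $\chi$ equal to 1 near $\operatorname{supp}T$ and supported in the open set where the model agrees with $M$. Then
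$$T=L^k(\chi v)+\eta',\qquad \eta'=\eta+L^k((1-\chi)v).$$
The function $\eta'$ is smooth, and the first identity shows that it is supported in $\operatorname{supp}\chi$. That identity therefore holds on the original manifold. It gives
$$|Tu|\le\|\chi v\|_{p'}\|L^ku\|_p+\|\eta'\|_{p'}\|u\|_p.\qquad∎$$

## 6. Proof of Theorem 1

Put $\Sigma_+=\Sigma\cap\{Q\ge sp\}$, which is closed, and $\Sigma_-=\Sigma\setminus\Sigma_+$. Then $\nu=0$ on $\Sigma_+$ and $\nu\ge1$ on $\Sigma_-$. For $q\in\Sigma_-$ let $h(q)=\lceil s-Q(q)/p\rceil$.

*Lower bounds.* By Proposition 8, the functionals
$$u\mapsto X_Iu(q),\qquad q\in\Sigma_-,\quad |I|<h(q),\tag{9}$$
extend continuously to $W$. They vanish on $W_\Sigma$. By (F4), those at $q$ span a space of dimension $\nu(q)$. The spaces for distinct points are independent. Hence $\operatorname{def}\Sigma\ge\sum_{q\in\Sigma}\nu(q)$.

If $\Sigma_+$ is not polar, it supports a nonzero measure $\mu$ of finite energy. By (2), $\mu$ has no atoms, so its support is infinite. Restricting $\mu$ to disjoint open sets gives arbitrarily many linearly independent measures of finite energy on $\Sigma$. Proposition 8 then gives $\operatorname{def}\Sigma=\infty$.

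*Upper bound.* It remains to treat the case where $\Sigma_+$ is polar and $\Sigma_-$ is finite. Note that $L^k$ is a combination of the $X_I$, $|I|\le s$, with smooth coefficients.

First let $f\in C_c^\infty(M)$ vanish near $\Sigma_-$. Apply Proposition 7 to $K=\Sigma_+\cap\operatorname{supp}f$. Then $(1-\psi)f\in C_c^\infty(M\setminus\Sigma)$ and $\|\psi f\|_W\le C_f\,\varepsilon$. So $f\in W_\Sigma$.

Next let $f\in C_c^\infty(M)$ be annihilated by all the functionals (9). Fix $q\in\Sigma_-$, privileged coordinates at $q$, and $\chi\in C_c^\infty(\mathbb R^n)$ equal to 1 near 0. For small $r$ put $f_{q,r}=f\cdot(\chi\circ\delta_{1/r})$.

By (F4) and Taylor's formula, $r^{-h(q)}f\circ\delta_r$ is bounded in $C^\infty_{\rm loc}$. So are the fields $r\delta_r^*X_i$. It follows that $|X_If_{q,r}|\lesssim r^{h(q)-|I|}$. The support of $f_{q,r}$ has measure $O(r^{Q(q)})$, so
$$\|f_{q,r}\|_W\lesssim r^{h(q)-s+Q(q)/p}\le1 .$$
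Thus $f_{q,r}$ and $L^kf_{q,r}$ are bounded in $L^p$, with supports shrinking to a point. Since $p>1$, both tend weakly to zero. Hence $f_{q,r}\to0$ weakly in $W$.

The functions $f-\sum_{q\in\Sigma_-}f_{q,r}$ vanish near $\Sigma_-$, so they lie in $W_\Sigma$. Closed subspaces are weakly closed, so $f\in W_\Sigma$.

Consequently the image of $C_c^\infty(M)$ in $W/W_\Sigma$ has dimension at most $\sum_q\nu(q)<\infty$. This image is dense, so it is the whole quotient. The formula for $\operatorname{def}\Sigma$ follows.

In particular, $\operatorname{def}\Sigma=0$ exactly when $\Sigma_-$ is empty and $\Sigma_+$ is polar. By (2), this says that $\Sigma$ is polar. ∎

## 7. The volume of tubes

We need a polynomial Sard lemma of the kind introduced in [Y]. Its proof uses the following standard facts about semialgebraic sets [vdD]:

* They are stable under first-order definitions and are finite disjoint unions of $C^1$ submanifolds.
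* Semialgebraic bijections preserve dimension.
* A semialgebraic map from a set of dimension at most $n$ to $\mathbb R^n$ has finite fibres almost everywhere.
* The finite members of a semialgebraic family have bounded cardinality.

**Lemma 9.** *Let $P:\mathbb R^b\to\mathbb R^n$, $b\ge n$, be a polynomial map of degree at most $A$. Let $S$ be the set of points of $[-1,1]^b$ at which all $n\times n$ minors of $DP$ have modulus at most $\varepsilon$. Then $\operatorname{Leb}(P(S))\le C(A,b,n)\,\varepsilon$.*

*Proof.* From each nonempty fibre of $P|_S$, which is compact, select the lexicographically smallest point. Let $S'$ be the set of selected points. As $\varepsilon$ and the coefficients of $P$ vary, the sets $S'$ form a single semialgebraic family. The map $P:S'\to P(S)$ is bijective, so $\dim S'\le n$.

For each coordinate projection $\pi:\mathbb R^b\to\mathbb R^n$, almost every fibre of $\pi|_{S'}$ is finite, and so has at most $C(A,b,n)$ points. The area formula gives
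$$\mathcal H^n(S')\le\sum_\pi\int_{[-1,1]^n}\#(S'\cap\pi^{-1}(x))\,dx\le C(A,b,n).$$
By Cauchy–Binet, the Jacobian of $P$ along any $n$-plane at a point of $S$ is at most $\binom bn^{1/2}\varepsilon$. Apply the area formula to $P|_{S'}$. ∎

**Proof of Theorem 3.** We may work in a compact model and take $\kappa=\min_K\kappa_N$. Let $n_0=\dim N$ and $A=n_0+\kappa$. This is an integer with $A\ge n$.

After splitting $K$ into finitely many compact pieces, assume $K=\gamma(K_0)$. Here $K_0\subset\mathbb R^{n_0}$ is compact and $\gamma$ is a local parametrisation of $N$ with values in one chart of $M$. The map
$$G(\xi,\tau)=\exp\Big(\sum_j\tau_jY_j\Big)\gamma(\xi)\in\mathbb R^n$$
is smooth near $K_0\times\{0\}$.

Cover $K_0$ by $O(r^{-n_0})$ cubes $\xi_0+[-r,r]^{n_0}$ with $\xi_0\in K_0$. For one such cube define
$$\Phi(\xi,t)=G\big(\xi_0+r\xi,\ (r^{\ell_j}t_j)_j\big),\qquad(\xi,t)\in[-1,1]^{n_0+\beta}.$$
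Let $\Lambda$ be the set of these $(\xi,t)$ with $\xi_0+r\xi\in K_0$. By (1), the sets $\Phi(\Lambda)$ cover the $r/C$-neighbourhood of $K$. It therefore suffices to prove, uniformly in $\xi_0$, that
$$\operatorname{Leb}(\Phi(\Lambda))\lesssim r^A.\tag{10}$$

*Step 1: all $n\times n$ minors of $D\Phi$ are $O(r^A)$ on $\Lambda$.* Fix $(\xi,t)\in\Lambda$. Put
$$y=\gamma(\xi_0+r\xi)\in K,\qquad Z=\sum_jt_jr^{\ell_j}Y_j .$$
Let $e^{\sigma Z}$ be the flow of $Z$ and let $J=D(e^Z)_y$. The matrix $J$ is invertible and uniformly bounded. The chain rule and variation of constants give
$$J^{-1}\partial_{\xi_i}\Phi=r\,\partial_i\gamma(\xi_0+r\xi),\qquad J^{-1}\partial_{t_j}\Phi=\int_0^1\big((e^{\sigma Z})^*(r^{\ell_j}Y_j)\big)(y)\,d\sigma .$$
We have $\frac{d}{d\sigma}(e^{\sigma Z})^*Y=(e^{\sigma Z})^*[Z,Y]$, and $Z=O(r)$ with all its derivatives. Taylor's formula in $\sigma$ gives
$$J^{-1}\partial_{t_j}\Phi=\sum_{b<A}\frac{\big((\operatorname{ad}Z)^b(r^{\ell_j}Y_j)\big)(y)}{(b+1)!}+O(r^A).$$
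In this sum, the coefficient of $r^i$ is a combination of brackets of length $i$ with bounded coefficients. Put $F^i=T_yN+D^i_y$. Every column of $J^{-1}D\Phi$ then has the form
$$\sum_{i=1}^Ar^iv_i+O(r^A),\qquad v_i\in F^i,\quad |v_i|\le C.\tag{11}$$

Suppose $n$ linearly independent vectors lie in $F^{i_1},\dots,F^{i_n}$ respectively, with all $i_a\ge1$. For each $i$, at least $\operatorname{codim}F^i$ of the indices $i_a$ exceed $i$. Therefore
$$\sum_ai_a=n+\sum_{i\ge1}\#\{a:i_a>i\}\ge n+\sum_{i\ge1}\operatorname{codim}F^i=n_0+\kappa_N(y)\ge A .$$
Expanding a minor by multilinearity using (11) now proves Step 1.

*Step 2: polynomial approximation.* The derivatives of $\Phi$ of order $A+1$ are $O(r^{A+1})$. Let $P_0$ be the Taylor polynomial of $\Phi$ of degree $A$ at the origin. For small $r$, we have $\|\Phi-P_0\|_{C^1}\le r^A$ on $[-1,1]^{n_0+\beta}$. Define
$$P(\xi,t,z)=P_0(\xi,t)+r^Az,\qquad z\in[-1,1]^n .$$
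Then $\Phi(\Lambda)\subset P(\Lambda\times[-1,1]^n)$. The matrix $DP$ differs from the bounded matrix $(D\Phi,0)$ by $O(r^A)$. By Step 1, its $n\times n$ minors are $O(r^A)$ on $\Lambda\times[-1,1]^n$. Lemma 9 gives (10). ∎

## 8. Proofs of Theorem 2 and Corollary 4

**Proof of Theorem 2.** Suppose $\kappa_N\ge sp$ on $N$. Let $\mu$ be a probability measure with compact support $K\subset N$, and work in a compact model. By Theorem 3 and bounded overlap, the balls of $\mathcal B_j$ that meet $K$ have total volume $O(r_j^{sp})$. They cover $K$, so Hölder's inequality gives
$$r_j^s\le\sum_{B\in\mathcal B_j}\theta_B|B|\lesssim r_j^s\Big(\sum_{B\in\mathcal B_j}\theta_B^{p'}|B|\Big)^{1/p'}.$$
Every large $j$ thus contributes at least a fixed positive amount to $\sum_{\mathcal B}\theta_B^{p'}|B|$. By Lemma 5, $\mathcal E(\mu)=\infty$. So $N$ is polar.

Conversely, suppose $\kappa:=\kappa_N(q)<sp$ for some $q\in N$. Choose brackets $Y_j$, $j\in\mathcal J$, whose values at $q$ form a basis of $T_qM/T_qN$ adapted to the filtration $(T_qN+D^i_q)/T_qN$. Then $\sum_{j\in\mathcal J}\ell_j=\kappa$. Let $\gamma$ parametrise $N$ near $q=\gamma(0)$. The map
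$$\Psi(\xi,\tau)=\exp\Big(\sum_{j\in\mathcal J}\tau_jY_j\Big)\gamma(\xi)$$
is a diffeomorphism near the origin. Let $\mu$ be the image under $\gamma$ of Lebesgue measure on a small closed cube $K_0$ centred at $0$. (If $\dim N=0$, take the Dirac mass at $q$.)

Let $x\in\operatorname{supp}\mu$ and let $r$ be small. By (1), $\Psi$ maps
$$\{\xi\in K_0:\gamma(\xi)\in B(x,r)\}\times\prod_{j\in\mathcal J}[-r^{\ell_j},r^{\ell_j}]$$
into $B(x,(C+1)r)$. It is injective there, with Jacobian bounded below. By doubling, $r^\kappa\mu(B(x,r))\lesssim V(x,r)$ uniformly in $x$. Hence
$$\mathcal E(\mu)\lesssim\int_0^1r^{(sp-\kappa)(p'-1)}\frac{dr}r<\infty,$$
and $N$ is not polar.

The last assertion of the theorem follows from Theorem 1, because a countable union of Borel sets is polar exactly when each of them is. ∎

**Proof of Corollary 4.** Here $s=p=2$. By [S] (see also [ABFP, Theorem 1.5]), the closure $\bar L$ is self-adjoint with domain $W$. The maps $\bar L\pm i:W\to L^2$ are therefore isomorphisms. They carry $W_\Sigma$ onto the closures of the ranges of $L_\Sigma\pm i$. So both deficiency indices of $L_\Sigma$ equal $\operatorname{def}\Sigma$.

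(a) By Theorem 1, the indices equal
$$\nu(q)=\#\Big\{\alpha:\sum_j w_j\alpha_j<2-Q(q)/2\Big\}.$$
This is 0 for $Q(q)\ge4$, it is 1 for $Q(q)\in\{2,3\}$, and it is 2 for $Q(q)=1$. Since $w_1=1$, the listed weights are the only ones with $Q(q)\le3$.

(b) By Theorems 1 and 2, the criterion is $\kappa_N\ge4$ on $N$. Write $\kappa_N=c+c_1+c_2+\cdots$, where $c_i(x)=\operatorname{codim}(T_xN+D_x^i)$ is non-increasing in $i$. The cases $c\ge3$ are immediate.

By Hörmander's condition, the $X_j$ cannot all be tangent to $N$ along a nonempty open subset of $N$. Thus $c_1\le c-1$ on a dense subset of $N$. If $c=1$, this gives points with $\kappa_N=1$.

Let $c=2$. If $c_2\ge1$ everywhere, then $\kappa_N\ge4$ everywhere. Otherwise $c_2=0$ on a nonempty open subset of $N$. That subset contains a point with $c_1\le1$, where $\kappa_N\le3$.

(c) By Fubini's theorem,
$$\mathcal E(\mu)=\iint\left(\int_{\min\{d(x,y),1\}}^1\frac{r^3\,dr}{V(x,r)}\right)d\mu(y)\,d\mu(x).$$
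In the equiregular case, $V(x,r)\asymp r^Q$ for small $r$, uniformly on $\operatorname{supp}\mu$. So $\mathcal E(\mu)$ is finite exactly when the double integral of the stated kernel is finite, and Theorem 1 applies.

A 3-dimensional contact manifold has $Q=4$. On compact sets $d_R\lesssim d\lesssim d_R^{1/\rho}$, so the logarithmic energies for $d$ and $d_R$ are finite for the same compactly supported measures. ∎
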